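\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rot}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[All positive solutions of the H\'enon problem]{All positive solutions of the H\'enon problem in the disc for large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the positive solutions of the H\'enon problem in the unit disc, with Dirichlet boundary conditions, when the exponent $p$ is large and the power $\alpha$ of the weight ranges in a bounded interval. Up to rotations they are the radial solution and one solution with dihedral symmetry for each angular mode in which the radial solution is unstable. For fixed $\alpha$ there are exactly $1+\lceil\alpha/2\rceil$ of them. We also obtain the exact threshold for symmetry breaking: for large $p$, the radial solution is the only positive solution if and only if its Morse index is one.
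\end{abstract}
\maketitle

{\bf Keywords:} H\'enon problem; exact multiplicity; symmetry breaking; nondegeneracy; Morse index.

{\bf AMS Subject Classifications:} 35J91, 35B06, 35B32, 35B40.

\tableofcontents

\section{Introduction}

This paper concerns the H\'enon problem
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha u^p,\quad u>0\qquad&\text{in }B,\\
u=0&\text{on }\partial B,
\end{array}\right.
\end{equation}
where $B$ is the unit disc, $\alpha\ge0$ and $p>1$. The equation comes from a model of stellar clusters \cite{H}. There is exactly one radial solution $u_p$, and for $\alpha=0$ there is no other solution \cite{GNN}. For large $\alpha$, instead, Smets, Su and Willem \cite{SSW} showed that least energy solutions are not radial. This raises two questions: where exactly is symmetry lost, and how many solutions appear afterwards?

The Morse index of $u_p$ suggests an answer. Let $u^0$ be the solution for $\alpha=0$, and let $\nu_1(p)\in(-1,0)$ be the only negative eigenvalue of
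\[
-(t\psi')'-t\,p(u^0)^{p-1}\psi=\nu\,t^{-1}\psi\quad\text{in }(0,1),\qquad\psi(1)=0.
\]
By \cite[Section 3]{AG}, $\nu_1(p)\to-1$ as $p\to\infty$, and the Morse index of $u_p$ is
\[
m(u_p)=2\Big\lceil\frac{2+\alpha}{2}\sqrt{-\nu_1(p)}\Big\rceil-1 .
\]
The angular mode $n\ge1$ becomes unstable when $\alpha$ crosses
\begin{equation}\label{alphan}
\alpha_n(p)=\frac{2n}{\sqrt{-\nu_1(p)}}-2=2(n-1)+n\,\alpha_1(p).
\end{equation}
Call a function $n$-invariant if it is invariant under the rotation of angle $2\pi/n$, and let $u_{p,n}$ be a least energy $n$-invariant solution. For $\alpha>\alpha_n(p)$ it cannot be radial. In this way Amadori and Gladiali \cite{AG} obtained $1+\lceil\alpha/2\rceil$ positive solutions for large $p$. They conjectured that $u_{p,n}$ is radial for $n>\lceil\alpha/2\rceil$, and that their nonradial solutions are the multi-peak solutions of Esposito, Pistoia and Wei \cite{EPW}.

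Much less is known about upper bounds. Uniqueness holds for $p$ close to $1$ \cite{AG1}. Du \cite{Du} has given explicit sufficient conditions for symmetry breaking, which do not locate the transition. For fixed $\alpha$ and $p\to\infty$, Chen and Li \cite{ChL} proved quantization of the energy, leaving open the structure of the blow-up at the origin when $\alpha$ is even. The closest result concerns a different equation. For $-\Delta u=\lambda|x|^\alpha e^u$ in the disc, with $\alpha$ fixed and $\lambda$ small, Chen, Li, Li and Wei \cite{CLLW} have classified all the solutions.

We show that for large $p$ the Morse index of $u_p$ determines the whole set of solutions. No assumption is made on their symmetry, energy or index.

\begin{theorem}\label{main}
For every $A>0$ there is $p_A>1$ such that the following holds for all $p\ge p_A$ and $0\le\alpha\le A$.
\begin{enumerate}[(i)]
\item Up to rotations, the solutions of \eqref{H} are exactly $u_p$ and the functions $u_{p,n}$ with $\alpha_n(p)<\alpha$. Their number is $(m(u_p)+1)/2$.
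\item If $\alpha_n(p)<\alpha$, then $u_{p,n}$ is unique up to rotations, its symmetry group is dihedral of order $2n$, its Morse index is $2n-1$, and the kernel of its linearized operator is spanned by $\partial_\theta u_{p,n}$.
\item If $\alpha\le\alpha_n(p)$, then $u_{p,n}=u_p$.
\end{enumerate}
\end{theorem}

Since the theorem is uniform in $\alpha$, it covers the bifurcation points themselves. It therefore gives the exact threshold, as Dolbeault, Esteban and Loss \cite{DEL} did for the Caffarelli--Kohn--Nirenberg inequalities. In the present case neither the radial solution nor the threshold is explicit.

\begin{theorem}\label{threshold}
There is $p_0>1$ such that, for all $p\ge p_0$ and all $\alpha\ge0$, the following are equivalent:
\begin{enumerate}[(a)]
\item problem \eqref{H} has only one solution;
\item a least energy solution of \eqref{H} is radial;
\item $\alpha\le\alpha_1(p)$.
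\end{enumerate}
Moreover $\alpha_1(p)=(4+o(1))\,e^{-(p+3)/2}$ as $p\to\infty$.
\end{theorem}

For fixed $\alpha$ we obtain the two conjectures of \cite{AG}.

\begin{corollary}\label{fixed}
Let $\alpha>0$. For large $p$, problem \eqref{H} has exactly $1+\lceil\alpha/2\rceil$ solutions up to rotations, and $u_{p,n}=u_p$ for $n>\lceil\alpha/2\rceil$. For $n\le\lceil\alpha/2\rceil$, after a rotation,
\[
p\,u_{p,n}(x)\to-4\sqrt e\,\log\Big|\frac{x^n-t}{1-tx^n}\Big|,\qquad t=\sqrt{\frac{\alpha+2-2n}{\alpha+2+2n}},
\]
locally uniformly away from the roots of $x^n=t$, where $x$ is regarded as a complex number. In particular $u_{p,n}$ is the $n$-peak solution of \cite{EPW}, and only the radial solution concentrates at the origin, also when $\alpha$ is even.
\end{corollary}

The last statement is the analogue, in the disc, of the absence of non-simple blow-up for the Liouville equation \cite{DWZ}. Our argument does not give an explicit value of $p_A$. Whether Theorem \ref{main} holds for every $p>1$, or at least with $p_A$ independent of $A$, remains open.

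\medskip

The theorems follow from the nondegeneracy of every nonradial solution, by a continuation argument of the kind used by Lin \cite{L}. Nondegeneracy of multi-peak solutions of the Lane--Emden problem was proved in \cite{GILY} (see also \cite{ILY}) when the limit configuration is nondegenerate. The difficulty here is that, near $\alpha_n(p)$, the peaks collapse at the origin and merge into a single bubble. One then has to detect effects that are exponentially small in $p$, and these in turn vanish at the bifurcation point. We do not expand in powers of $1/p$. Away from the origin, \eqref{H} is the Lane--Emden equation in a suitable coordinate, and we compare each peak with an exact radial solution having the same value and gradient at one point. Comparisons of this type go back to G\'alvez and Mira \cite{GM}, and have recently been used for uniqueness in convex domains \cite{BCDT}.

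Section \ref{s2} contains the linear estimate behind this comparison. In Section \ref{s3} we describe all sequences of solutions with $p\to\infty$, allowing $\alpha$ to vary. Nondegeneracy is proved in Section \ref{s4}, and the main results in Section \ref{s5}. The Appendix treats the limit problem for separated peaks. Its solutions and their nondegeneracy are known from \cite{CLLW}. We give a short proof by reducing it to the stationary Benjamin--Ono equation and using a device of Amick and Toland \cite{AT}.

\section{The Lane--Emden problem and a linear estimate}\label{s2}

We identify $\R^2$ with $\mathbb C$. We write $D=z\partial_z$, where $\partial_z$ is the complex derivative, and $\langle h\rangle_s$ for the mean of $h$ on the circle of radius $s$ about the origin. Put
\[
\beta=1+\frac\alpha2,\qquad a=\frac2{p-1},\qquad f(s)=p\,e^{(p-1)/2}\Big(\frac{s^+}p\Big)^p,\qquad\mathcal F(s)=\frac{sf(s)}{p+1}.
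\]
The substitution $u=\beta^a\sqrt e\,v/p$ turns \eqref{H} into
\begin{equation}\label{P}
-\Delta v=Kf(v),\quad v>0\ \text{ in }B,\qquad v=0\ \text{ on }\partial B,\qquad K=\beta^2|x|^{2\beta-2}.
\end{equation}
The linearized operator is $L_v=-\Delta-W$ with Dirichlet conditions, where $W=Kf'(v)$. Note that $Kf(v)=vW/p$. As $p\to\infty$, $f'(s)\to0$ uniformly for $s\le p/2+O(1)$. We shall also use the inequality
\begin{equation}\label{exp}
f'(s)\le f'(s_0)\exp\Big(\frac{p-1}{s_0}(s-s_0)\Big)\qquad(s\in\R,\ s_0>0).
\end{equation}

A \emph{flat coordinate} is a local branch of $y=x^\beta+\text{const}$. In such a coordinate the equation reads $-\Delta_yv=f(v)$. It is therefore invariant under translations and under the dilations $v\mapsto\lambda^av(\lambda y)$.

Let $V$ be the radial solution of \eqref{P} for $\beta=1$ and let $q=-V'(1)$. We extend $V$ by $-q\log|y|$ to a solution in the plane. The radial solution of \eqref{P} is $V(|x|^\beta)$. Set
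\[
V_\lambda(y)=\lambda^aV(\lambda y),\qquad\e=f'(V(0))^{-1/2},\qquad U_{\mu,b}(z)=2\mu-2\log\Big(1+\frac{e^{2\mu}|z-b|^2}8\Big),
\]
and $U=U_{0,0}$. By \cite{AdG}, as $p\to\infty$ we have $V(0)/p\to1$ and $V(\e z)-V(0)\to U$ in $C^2_\loc$. Since $-sV'(s)$ is nondecreasing, $V(\e z)\le V(0)-3.9\log|z|+C$. Hence, for each $k\ge0$ and large $p$,
\begin{equation}\label{decV}
\e^2f^{(k)}(V(\e z)+s)\le C_k(1+|z|)^{-7/2}\qquad(z\in\R^2,\ |s|\le1).
\end{equation}
By dominated convergence, $q\to4$ and $sV'(s)\to-4$ uniformly as $s/\e\to\infty$. Since $aV\le2+o(1)$, there is $C_0$ such that $\lambda\partial_\lambda V_\lambda(s)\le-\lambda^a$ for $\lambda s\ge C_0\e$ and large $p$. So, if $V_\lambda(0),V_{\lambda'}(0)\ge p/3$ and $\lambda s,\lambda's\ge C_0\e$,
\begin{equation}\label{mon}
|\log(\lambda/\lambda')|\le4\,|V_\lambda(s)-V_{\lambda'}(s)|.
\end{equation}

Let $Jh=h(0)+\nabla h(0)\cdot z$. The regular solution of $-\Delta h=e^Uh$ in the angular mode $k$ has radial part $s^k\big(k+\frac{8-s^2}{8+s^2}\big)$. Hence the solutions with at most linear growth are the functions $\big(c_0(8-|z|^2)+c\cdot z\big)/(8+|z|^2)$. None of these has a double zero, except the trivial one. After a translation and a dilation this gives
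\begin{equation}\label{jet}
-\Delta h=e^{U_{\mu,b}}h,\quad|h|\le C(1+|z|),\quad Jh=0\quad\Longrightarrow\quad h\equiv0.
\end{equation}
In particular $(\mu,b)\mapsto JU_{\mu,b}$ is a local diffeomorphism.

In a disc $B_R$, let $G$ be the Green operator and $Eh$ the harmonic extension of the boundary values of $h$. Let $[h]$ be the distance in $L^\infty(\partial B_R)$ of $h$ from the affine functions, and set
\[
\|g\|_*=\sup|z|^{1/2}(1+|z|)|g(z)|,\qquad Tg=Gg-JGg,\qquad Ph=Eh-JEh.
\]
The gradient of the Green function is bounded by $C/|z-z'|$, and $P$ vanishes on affine functions. Therefore, with $C$ independent of $R$,
\begin{equation}\label{TP}
|\nabla Gg|\le C\|g\|_*,\qquad|Tg|\le C|z|\,\|g\|_*,\qquad|Ph|\le C\frac{|z|^2}{R^2}[h].
\end{equation}
A sequence of potentials $Z_j$ on discs $B_{R_j}$, with $R_j\to\infty$, is \emph{admissible} if $|Z_j|\le C(1+|z|)^{-3}$ and $Z_j\to e^{U_{\mu,b}}$ almost everywhere for some $(\mu,b)$.

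\begin{lemma}\label{lin}
Let $Z_j$ be admissible. There is $C$ such that, for large $j$, every $h\in C^1(\overline B_{R_j})$ with $-\Delta h=Z_jh+g$ and $Jh=0$ satisfies
\[
|h(z)|\le C(1+|z|)^{3/2}\big(\|g\|_*+R_j^{-3/2}[h]\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $h_j,g_j$ with $\max(1+|z|)^{-3/2}|h_j|=1$ and $\|g_j\|_*+R_j^{-3/2}[h_j]\to0$. We have $h_j=T(Z_jh_j+g_j)+Ph_j$ and $\|Z_jh_j\|_*\le C$. By \eqref{TP}, $|h_j|\le C|z|+o(1)|z|^{3/2}$, so the maximum is attained in a fixed disc. A subsequence converges in $C^1_\loc$ to a nonzero function that contradicts \eqref{jet}.
\end{proof}

\section{Asymptotic profile of the positive solutions}\label{s3}

In this section and in the next one, $v=v_j$ is a sequence of solutions of \eqref{P} with
\[
p=p_j\to\infty,\qquad1\le\beta=\beta_j\to\beta_*<\infty.
\]
We omit the index $j$ and pass to subsequences without mention. A \emph{peak of level} $\gamma\ge1/2$ is a sequence $\xi$ of local maximum points of $v$ such that, with $\eta=W(\xi)^{-1/2}$,
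\[
\eta/|\xi|\to0,\qquad v(\xi)/p\to\gamma,\qquad v(\xi+\eta z)-v(\xi)\to\gamma U(z)\ \text{ in }C^2_\loc.
\]

\begin{proposition}\label{profile}
Up to rotations, there is $r=r_j\in(0,1]$ such that one of the following holds in the variable $z=x/r$, with $Z=r^2W$.
\begin{enumerate}[(I)]
\item $r=1$. There are $n$ peaks, $1\le n<\beta_*$, which tend to the roots of $z^n=t$, where $t=\sqrt{(\beta_*-n)/(\beta_*+n)}$. Moreover $v\to v_*=-4\log|(z^n-t)/(1-tz^n)|$.
\item $r\to0$ and $\beta_*=n\in\N$. There are $n$ peaks, which tend to the roots of $z^n=1$. Moreover $v-v(0)\to v_*=-4\log|z^n-1|$.
\item $r\to0$, there are no peaks, $v(0)/p\to1$ and $v-v(0)$ converges. For some $\ell>0$ and $b\in\mathbb C$, with $b=0$ if $\beta_*\notin\N$,
\[
Z\to Z_*=\frac{8\beta_*^2\,\ell\,|z|^{2\beta_*-2}}{(\ell+|z^{\beta_*}-b|^2)^2}\quad\text{a.e.}
\]
\end{enumerate}
The convergence of $v$ is in $C^1_\loc$ away from the limits of the peaks, and up to $\partial B$ in case {\rm(I)}. All the peaks have level $1$. Outside any fixed neighbourhood of their limits,
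\begin{equation}\label{decZ}
Z\le\vartheta\,(1+|z|)^{-7/2},
\end{equation}
where $\vartheta\to0$ in cases {\rm(I)} and {\rm(II)}, and $\vartheta$ is bounded in case {\rm(III)}.
\end{proposition}

Steps 1 and 2 of the proof adapt arguments from \cite{KS} and \cite{DIP}. For fixed $\alpha$, the quantization of the mass is proved in \cite{ChL}. The polygon in case (II) is familiar from the Liouville equation \cite{KL}.

\begin{proof}
\emph{Step 1: a priori bounds.} Let $M=\max v$ and let $\m(s)=\int_{B_s}Kf(v)$ be the mass of $B_s$. The Pohozaev identity $\int_{\partial B}(\partial_\nu v)^2=4\beta\int_BK\mathcal F(v)$ and the Cauchy--Schwarz inequality give
\[
\m(1)\le\frac{8\pi\beta M}{p+1}.
\]
The coordinate $y=x^\beta$ maps any sector of angle $\pi/\beta$ onto a half-disc $\{y\cdot e>0\}$, $|e|=1$. There planes can be moved as far as $y\cdot e=1/2$, so $\partial_ev<0$ for $y\cdot e>1/2$. Hence $v$ has no critical point in $\{|x|^\beta>1/2\}$. Moreover, if $|x|^\beta\ge3/4$, then $v\ge v(x)$ on a set of measure at least $c>0$, so that $v(x)\le C\|v\|_{L^1}\le C\m(1)$.

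Since $-\Delta v=(W/p)v$, we have $f'(M)\ge cp$, and so $M\ge p/2$. Let $x_0$ be a maximum point and define $s$ by $s^2(|x_0|+s)^{2\beta-2}f'(M)=1$. Then $s^{2\beta}\le1/f'(M)\to0$. The function $\frac pM(M-v(x_0+sz))$ is nonnegative, vanishes at $0$ and has bounded Laplacian in $B_2$. By the Harnack inequality it is bounded in $B_1$. So $B_s(x_0)$ has mass at least $cM/p$, and the Green formula at $x_0$ gives $M\ge c(M/p)\log(1/s)$. Thus $\log f'(M)\le Cp$, and
\begin{equation}\label{apriori}
p/2\le M\le Cp,\qquad c\le\m(1)\le C.
\end{equation}
In particular $v$ is bounded near $\partial B$, and $W\to0$ there.

\emph{Step 2: selection of the peaks.} For a finite set $S$ of peaks let $d(x)=\operatorname{dist}(x,S\cup\{0\})$. Start with $S=\emptyset$. If $\max d^2W\to\infty$, rescale $v$ at a maximum point $x_1$ of $d^2W$ by the length $W(x_1)^{-1/2}$. The functions $p(v-v(x_1))/v(x_1)$ converge to an entire solution of the Liouville equation with finite mass and with maximum $0$ at the origin. This solution is $U$ by \cite{CL}, so there is a new peak near $x_1$, which we add to $S$. Different peaks carry mass at least $4\pi-o(1)$ on disjoint discs, so the process stops. We then have
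\begin{equation}\label{grad}
d^2W\le C,\qquad d\,|\nabla v|\le C.
\end{equation}
The second bound follows from the first and from \eqref{apriori}, by splitting the Green formula at $B_{d(x)/2}(x)$.

\emph{Step 3: comparison with a radial solution.} Let $\xi\in S$ have level $\gamma$. Let $\delta$ be a small fixed multiple of its distance from the origin and from the other peaks, so that $\delta/\eta\to\infty$. By \eqref{grad}, $v$ has bounded oscillation on the circles about $\xi$ in $B_\delta(\xi)$. The mass they enclose is close to $8\pi\gamma$, or larger, as soon as their radius is a large multiple of $\eta$. Hence $v\le v(\xi)-3.9\gamma\log(|x-\xi|/\eta)+C$, and \eqref{exp} gives
\begin{equation}\label{decpeak}
\eta^2W\le C(1+|x-\xi|/\eta)^{-7/2}\qquad\text{in }B_\delta(\xi).
\end{equation}
So the mass of $B_\delta(\xi)$ tends to $8\pi\gamma$. For the same reason, $\delta^2W\to0$ uniformly on any set where $|x|\le C|\xi|$ and $v\le\max_{\partial B_\delta(\xi)}v+C$.

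Let $y=x^\beta-\xi^\beta$, let $\rho$ be a small multiple of $\delta|\xi|^{\beta-1}$, and define $\lambda$ by $V_\lambda(0)=v(\xi)$. In the variable $\lambda y/\e$, the function $h=v-V_\lambda$ solves a homogeneous linear equation. Its potential is admissible by \eqref{decV} and \eqref{decpeak}. Also $Jh=0$, and $h$ has bounded oscillation on $|y|=\rho$. Lemma \ref{lin} gives
\begin{equation}\label{comp}
|v-V_\lambda(y)|\le C\Big(\frac{|y|+\e/\lambda}{\rho}\Big)^{3/2}\qquad\text{for }|y|\le\rho.
\end{equation}
Here $\e/(\lambda\rho)\to0$. In the variable $y'=y/\rho$, any limit of $v-\text{const}$ is harmonic for $0<|y'|<1$. By \eqref{comp} it has the form
\begin{equation}\label{bal0}
-4\gamma\log|y'|+\text{const}+O(|y'|^2).
\end{equation}

\emph{Step 4: the peaks do not cluster.} Choose distinct $\xi,\xi'\in S$ that minimize $|\xi-\xi'|/|\xi|$, and suppose that this ratio tends to $0$. In the variable $z=(x-\xi)/|\xi-\xi'|$, the peaks that stay bounded tend to distinct points $z_l$, and there are at least two of them. By Step 3 and the Green formula, $\partial_zv\to-2\sum_l\gamma_l/(z-z_l)$. The flat coordinate is asymptotically affine in $z$, so \eqref{bal0} gives $\sum_{l\ne i}\gamma_l/(z_i-z_l)=0$ for each $i$. This is impossible when $|z_i|$ is maximal, because then $\re\frac{z_i}{z_i-z_l}\ge\frac12$.

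Thus $\delta$ is comparable to $|\xi|$ for every peak. Consider a scale $r$ comparable to the modulus of some peak. If $r\not\to0$, take $r=1$ and set $\chi=1$; otherwise set $\chi=0$. In the variable $z=x/r$, the peaks at this scale tend to distinct points $z_l\ne0$. By Step 3, no mass remains away from these points and from the origin. If $8\pi m_0$ is the mass that collapses to $z=0$, the Green formula gives
\[
Dv\to-2m_0-2\sum_l\gamma_l\Big(\frac z{z-z_l}+\chi\frac{\bar z_lz}{1-\bar z_lz}\Big).
\]
Since $D\log(z^{\beta_*}-z_i^{\beta_*})=\frac z{z-z_i}+\frac{\beta_*-1}2+O(|z-z_i|)$, condition \eqref{bal0} becomes
\begin{equation}\label{bal}
m_0+\sum_{l\ne i}\frac{\gamma_lz_i}{z_i-z_l}+\chi\sum_l\frac{\gamma_l\bar z_lz_i}{1-\bar z_lz_i}=\gamma_i\frac{\beta_*-1}2\qquad\text{for each }i.
\end{equation}

\emph{Step 5: the innermost scale.} Fix $\tau\in(0,1)$ smaller than $\liminf\m(1)$ and define $r$ by $\m(r)=\tau$. There is no peak in $B_{3r/4}$, so $|x||\nabla v|\le C$ in $B_{r/2}$. Put
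\[
\omega(s)=s^{2\beta}f'\big(\max\{\langle v\rangle_s,p/2\}\big).
\]
Then $|x|^2W\le C\omega(|x|)$ in $B_{r/2}$, and $\omega(r/2)\le C$ by \eqref{grad}. As $s\,\partial_s\langle v\rangle_s=-\m(s)/2\pi$, we have $s\omega'/\omega\ge2\beta-\tau/\pi\ge1$ for $s<r$. Hence $\m(s)\le Cs/r$ for $s\le r/2$, and therefore $|v-v(0)|\le C$ in $B_{r/2}$. By \eqref{grad}, $v-v(0)$ is bounded in the variable $z=x/r$ on compact sets away from the peaks. In particular $m_0=0$ at this scale. There are three possibilities.

Suppose that $r\not\to0$, and replace $r$ by $1$. Then $v$ is bounded, and $W\to0$, away from the peaks. By \eqref{apriori} there is at least one peak. At each peak \eqref{comp} gives $V_\lambda(\rho)=O(1)=V(\rho)$. So $\log\lambda=O(1)$ by \eqref{mon}, and the level is $1$. Now \eqref{bal} and Lemma \ref{BO} in the Appendix give case (I).

Suppose that $r\to0$ and that there are $n\ge1$ peaks at scale $r$. For each of them \eqref{comp} gives $V_\lambda(r^\beta)=v(0)+O(1)$. By \eqref{mon} they all have the same level $\gamma$. Let $\Pi(z)=\prod_l(z-z_l)$. By \eqref{bal}, the polynomial $z\Pi''-(\beta_*-1)\Pi'$ vanishes at the $n$ points $z_l$, hence identically. So $\beta_*=n$ and $\Pi=z^n-\text{const}$. After a rotation, and after multiplying $r$ by a constant, we are in case (II), except that the level is $\gamma$.

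Suppose that $r\to0$ and that there is no peak at scale $r$. The bounds above and $\m(r)=\tau$ show that $r^{2\beta}f'(v(0))$ has a finite positive limit. Let $\gamma=\lim v(0)/p\ge1/2$. Then $\log(r^{2\beta}f'(v))$ converges to a solution of $-\Delta\Lambda=\beta_*^2|z|^{2\beta_*-2}e^\Lambda$ in $\R^2$ with finite mass. By the classification in \cite{CL,PT}, $Z\to Z_*$ as in (III), and $\int Z_*=8\pi\beta_*$. In this case define $\lambda$ by $V_\lambda(0)=v(0)$.

\emph{Step 6: there is nothing outside.} In the last two cases we have found $\lambda$ with
\[
V_\lambda(0)/p\to\gamma,\qquad\lambda r^\beta/\e\ge c,\qquad v(0)=V_\lambda(r^\beta)+O(1).
\]
Moreover $\m(Lr)\to8\pi\beta_*\gamma$ as $j\to\infty$ and then $L\to\infty$. Let $r'$ be the least modulus of a peak with $|\xi|/r\to\infty$, and put $r'=2$ if there is none. Let $s_0=\max\{v(0),p/2\}\le(\gamma+o(1))p$. For a large fixed $L$ and $Lr\le|x|\le r'/2$, the bound \eqref{grad} gives
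\[
v\le s_0-(4\beta_*-\tfrac14)\gamma\log|z|+C.
\]
By \eqref{exp}, $Z\le Cr^{2\beta}f'(s_0)|z|^{-7/2}$ in this annulus. The factor $r^{2\beta}f'(s_0)$ is bounded, and by Step 3 it tends to $0$ if there are peaks at scale $r$.

It follows that $\m(s)\to8\pi\beta_*\gamma$ uniformly for $s/r\to\infty$ and $s\le r'/2$. As $0\le v\le Cp$, this also gives $\log(r'/r)=O(p)$. The derivatives of $\langle v\rangle_s$ and $V_\lambda(s^\beta)$ with respect to $\log s$ both tend to $-4\beta_*\gamma$. Therefore
\begin{equation}\label{neck}
\langle v\rangle_{r'/2}=V_\lambda\big((r'/2)^\beta\big)+o(p).
\end{equation}

Suppose that there are peaks at scale $r'$. By \eqref{comp}, \eqref{neck} and \eqref{mon}, their parameters $\lambda'$ satisfy $\log(\lambda'/\lambda)=o(p)$. So they also have level $\gamma$. Apply \eqref{bal} at scale $r'$, with $m_0=\beta_*\gamma$, to a point $z_i$ of maximal modulus. Since $\re\frac{z_i}{z_i-z_l}\ge\frac12$, and $\re\frac\zeta{1-\zeta}>-\frac12$ for $|\zeta|<1$, the left side has real part at least $\beta_*\gamma$. This is a contradiction.

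Hence $r'=2$, and \eqref{decZ} holds up to the boundary. Finally \eqref{neck} gives $V_\lambda(1)=o(p)$. By \eqref{mon}, $\log\lambda=o(p)$, that is, $\gamma=1$.
\end{proof}

\section{The kernel of the linearized operator}\label{s4}

The main step is the following result.

\begin{theorem}\label{nondeg}
For every $A>0$ there is $p_A$ such that, if $p\ge p_A$ and $0\le\alpha\le A$, every nonradial solution $v$ of \eqref{P} satisfies $\ker L_v=\R\,\partial_\theta v$.
\end{theorem}

Since $\partial_\theta v\in\ker L_v$, it suffices to show that $\dim\ker L_v\le1$ for large $j$, along any sequence of nonradial solutions as in Proposition \ref{profile}. We work in the variable $z$ and denote by $\Rot$ the rotation of angle $2\pi/n$.

We shall consider functions $w$ that vanish on the boundary and solve $-\Delta w=\widetilde Zw$, where $\widetilde Z$ satisfies \eqref{decZ}. In cases (II) and (III), comparison with the barrier $1-L/|z|$ gives
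\begin{equation}\label{barrier}
\sup_{|z|\ge L}|w|\le\sup_{|z|=L}|w|+C\vartheta L^{-3/2}\sup_{|z|\ge L}|w|\qquad(L\ge2).
\end{equation}

\begin{lemma}\label{poles}
Assume {\rm(I)} or {\rm(II)}. Let $w\not\equiv0$ belong to $\ker L_v$ or, in case {\rm(II)}, be a multiple of $v-v\circ\Rot$. Normalize it by $\sup|w|=1$ outside a small fixed neighbourhood of the peaks. Then $w\to w_*\not\equiv0$ in $C^1_\loc$ away from the peaks, and $w_*$ is harmonic there. At each peak, in the flat coordinate $y$ centred at its limit,
\begin{equation}\label{pole}
w_*=\mathrm{const}+c\cdot\nabla_yv_*+O(|y|^2)\qquad\text{for some }c\in\R^2.
\end{equation}
The holomorphic function $Q=D^2w_*-(Dv_*+\beta_*)Dw_*$ has removable singularities at the peaks.
\end{lemma}

\begin{proof}
Near a peak $\xi$ we use the coordinate $y=z^\beta-(\xi/r)^\beta$ in a fixed disc $|y|\le\rho$. We take the neighbourhood in the statement so small that $|w|\le1$ near $|y|=\rho$. By \eqref{bal0}, $v_*=-4\log|y|+\text{const}+O(|y|^2)$. The functions $\nabla_yv$ and $\psi=av+y\cdot\nabla_yv$ solve the linearized equation. For $y\ne0$ they converge to $\nabla_yv_*$ and to
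\[
\psi_*=-4+2\lim\frac{v(0)}p+O(|y|^2),
\]
where $v(0)$ is the value at $x=0$. The constant term lies in $[-4,-2]$.

Let $w\in\ker L_v$. At the peak, $\psi\ne0$, $\nabla v=0$ and the Hessian of $v$ is invertible. So there are $c_0\in\R$ and $c\in\R^2$, depending linearly on $w$, such that
\begin{equation}\label{dec}
w=c_0\psi+c\cdot\nabla_yv+h,\qquad h=|\nabla h|=0\ \text{ at }y=0.
\end{equation}

Now let $w=(v-\tilde v)/N$, where $\tilde v=v\circ\Rot$ and $N>0$. The function $\tilde v$ has a peak at a point $\tilde y\to0$. Choose $\lambda$ so that $\hat v(y)=\lambda^a\tilde v(\tilde y+\lambda y)$ has the same value as $v$ at $y=0$. Then $\lambda=\lambda_1/\lambda_2$, where $\lambda_1,\lambda_2$ are the parameters in \eqref{comp} for the two peaks. Since $v-\tilde v\to0$ for $y\ne0$, \eqref{comp} and \eqref{mon} on the circle $|y|=s$ give $\limsup|\log\lambda|\le Cs^{3/2}$ for every small $s$. Thus $\lambda\to1$. Put $c_0=(\log\lambda)/N$, $c=\tilde y/N$ and $h=(v-\hat v)/N$. Again $h$ and $\nabla h$ vanish at $y=0$. Differentiating $\lambda^{at}\tilde v(t\tilde y+\lambda^ty)$ in $t\in[0,1]$, we get
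\[
w=c_0\psi_*+c\cdot\nabla_yv_*+h+o(|c_0|+|c|),
\]
locally uniformly for $y\ne0$. By \eqref{dec}, this formula also holds in the first case.

In both cases $h$ solves a homogeneous linear equation whose rescaled potential is admissible, by \eqref{decpeak}. With $\Theta=1+|c_0|+|c|$, Lemma \ref{lin} gives
\begin{equation}\label{hsmall}
|h|\le C\Theta\,(|y|+o(1))^{3/2}.
\end{equation}
Suppose that $\Theta\to\infty$. Then $w/\Theta$ converges to a harmonic function in the punctured disc that vanishes near $|y|=\rho$, hence everywhere. So a nontrivial combination of $\psi_*$ and $\nabla_yv_*$ is $O(|y|^{3/2})$, which is absurd. Thus $\Theta$ is bounded, $w$ converges to a harmonic function $w_*$, and \eqref{pole} follows. The limit is nonzero by the normalization and, in case (II), by \eqref{barrier}.

Finally, near a peak $Q$ is a nonvanishing holomorphic multiple of $\partial_y^2w_*-\partial_yv_*\,\partial_yw_*$. By \eqref{pole}, the latter is a constant multiple of $\partial_y\big(\partial_y^2v_*-\frac12(\partial_yv_*)^2\big)$ plus a bounded function. Since $\partial_yv_*=-2/y+O(|y|)$, the function $\partial_y^2v_*-\frac12(\partial_yv_*)^2$ is holomorphic at $0$.
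\end{proof}

\subsection{The case of separated peaks}

Assume (I), and suppose that $\dim\ker L_v\ge2$. We can choose a nonzero $w\in\ker L_v$ such that $\partial_\nu w$ is orthogonal to $\partial_\nu\partial_\theta v_*$ in $L^2(\partial B)$. Its limit $w_*$ has the same property. By Lemma \ref{poles} and Lemma \ref{BOlin} in the Appendix, $w_*$ is a nonzero multiple of $\partial_\theta v_*$. This is a contradiction, so Theorem \ref{nondeg} holds in case (I).

\subsection{Reduction to one peak}

\begin{lemma}\label{sym}
Assume {\rm(II)} or {\rm(III)}, and let $j$ be large. If $\beta_*\notin\N$, then $v$ is radial. If $\beta_*=n\in\N$, then $v$ and all the elements of $\ker L_v$ are $n$-invariant.
\end{lemma}

\begin{proof}
Let $\beta_*=n$, and suppose that $w=v-v\circ\Rot$ is nonzero. We show that its normalized limit $w_*$ is nonzero and $n$-invariant. This is a contradiction, since $\sum_{l=1}^nw\circ\Rot^l=0$.

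In case (II), $w_*$ is bounded at infinity. So the entire function $Q$ of Lemma \ref{poles} vanishes at infinity, and $Q\equiv0$. As $Dv_*+n=D\log\frac{z^n}{(z^n-1)^2}$, it follows that $Dw_*=Cz^n/(z^n-1)^2$. Hence $w_*$ is $n$-invariant.

In case (III) we normalize by $\|w\|_\infty=1$. By \eqref{barrier}, the limit is a nonzero bounded solution of $-\Delta w_*=Z_*w_*$. By \cite{DEM}, such solutions are combinations of the derivatives of $\log Z_*$ with respect to $\ell$ and $b$. They are therefore $n$-invariant.

So $v$ is $n$-invariant. The same argument now applies to $w=\phi-\phi\circ\Rot$, for any $\phi\in\ker L_v$.

If $\beta_*\notin\N$, we are in case (III) with $b=0$. If $\partial_\theta v\not\equiv0$, its normalized limit is a nonzero bounded solution of $-\Delta w_*=Z_*w_*$ with zero mean on circles. But the regular solution in the mode $k\ge1$ is $s^k\big(k+\beta_*\frac{\ell-s^{2\beta_*}}{\ell+s^{2\beta_*}}\big)$, which is unbounded.
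\end{proof}

We can thus write $v(x)=\hat v(x^n)$, where $\hat v$ is a nonradial solution of \eqref{P} with parameter $\beta/n\to1$. The kernels of $L_v$ and $L_{\hat v}$ have the same dimension. If $\beta/n\le1$, the weight is radially nonincreasing and belongs to $L^3$, and the moving plane method \cite{GNN} makes $\hat v$ radial. So $\beta/n>1$. Applying Proposition \ref{profile} to $\hat v$, we may assume from now on that
\[
\alpha>0,\qquad\alpha\to0,\qquad\text{(II) or (III) holds with }\beta_*=1.
\]

The function $x\cdot\nabla v+\beta av$ solves the linearized equation, and $-\Delta\partial_iv=W\partial_iv+f(v)\partial_iK$. Hence every $w\in\ker L_v$ satisfies, in the original variable,
\begin{equation}\label{poh}
\int_{\partial B}\partial_\nu v\,\partial_\nu w=0,\qquad\int_{\partial B}x\,\partial_\nu v\,\partial_\nu w=\alpha\int_B\frac x{|x|^2}Kf(v)\,w\,dx.
\end{equation}
The Poisson kernel differs from $1/2\pi$ by at most $C|x'|/|x-x'|$. By \eqref{decZ}, it follows that $\partial_\nu v$ differs from its mean by $O(r)$, and this mean tends to $-4$. The normal derivative of a normalized $w\in\ker L_v$ also differs from its mean by $O(r)$. To see this, apply the Poisson formula to $w$ times a cut-off that vanishes for $|z|\le2$ and equals $1$ for $|z|\ge3$. The first identity in \eqref{poh} now gives
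\begin{equation}\label{flux}
\int_{\partial B}\partial_\nu w=O(r^2),\qquad\int_{\partial B}x\,\partial_\nu v\,\partial_\nu w=(-4+o(1))\int_{\partial B}x\,\partial_\nu w+O(r^2).
\end{equation}

\subsection{The case of a peak approaching the origin}

Assume (II), so that $v_*=-4\log|z-1|$, and suppose that $\dim\ker L_v\ge2$. Choose a normalized $w\in\ker L_v$ with $c_2=0$ in \eqref{dec}, and denote the limit of $c_1$ again by $c_1$. By Lemma \ref{poles} and the Liouville theorem,
\[
w_*=C_1+c_1\partial_1v_*.
\]
We show that both constants vanish, which contradicts Lemma \ref{poles}.

By \eqref{flux} and \eqref{decZ}, the mean of $w$ on $|z|=s$ satisfies $s\,\partial_s\langle w\rangle_s=O(r^2+\vartheta s^{-3/2})$ for $2\le s\le1/r$. It vanishes at $s=1/r$. So $\langle w\rangle_2\to0$, and $C_1=0$.

Next, $\int_{\partial B}x_1\partial_\nu w=r\int z_1\Delta_zw\,dz$. The part of this integral over $|z|>2$ tends to $0$. The rest can be written as an integral over $|z|=2$, and tends to $8\pi c_1$. By \eqref{flux},
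\begin{equation}\label{lhs}
\int_{\partial B}x_1\,\partial_\nu v\,\partial_\nu w=(-32\pi c_1+o(1))\,r.
\end{equation}

The first component of the right side of the second identity in \eqref{poh} is $\frac\alpha r\int\frac{z_1}{|z|^2}\frac vpZw\,dz$. By \eqref{decZ}, only a neighbourhood of the peak contributes to the limit of the integral. There $\frac vpZ\,dz=r^{2\beta}f(v)\,dy$. Both this measure and $r^{2\beta}\mathcal F(v)\,dy$ tend to $8\pi$ times the Dirac mass at $y=0$. We insert \eqref{dec}. The term $h$ is negligible by \eqref{hsmall}, and
\[
f(v)\nabla_yv=\nabla_y\mathcal F(v),\qquad f(v)\psi=\operatorname{div}_y\big(y\,\mathcal F(v)\big)+\frac4{p-1}\mathcal F(v).
\]
The gradient of $z_1/|z|^2$ at $z=1$ is $(-1,0)$. Integrating by parts, we obtain
\begin{equation}\label{rhs}
\alpha\int_B\frac{x_1}{|x|^2}Kf(v)\,w\,dx=(8\pi c_1+o(1))\frac\alpha r.
\end{equation}
As $\alpha>0$, the equality of \eqref{lhs} and \eqref{rhs} forces $c_1=0$. So Theorem \ref{nondeg} holds in case (II).

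\subsection{The case of a bubble at the origin}\label{s44}

Assume (III). This case includes solutions arbitrarily close to the radial one, so we need third order information on the reduced equation.

\emph{Step 1: $\alpha=O(r^2)$.} Let $w=\partial_\theta v/\|\partial_\theta v\|_\infty$. By \eqref{barrier} it converges to a nonzero bounded solution of $-\Delta w_*=Z_*w_*$, with $w_*(0)=0$. Here $Z_*$ has the form $e^{U_{\mu,b}}$, so \eqref{jet} gives
\[
0\ne\nabla w_*(0)=\frac1{2\pi}\int\frac z{|z|^2}Z_*w_*\,dz.
\]
In the second identity of \eqref{poh} the left side is $O(r)$, and the right side is $\frac\alpha r(2\pi\nabla w_*(0)+o(1))$. The claim follows.

\emph{Step 2: we can take $r=\e$.} Multiply $v$ by $(\beta^2r^\alpha)^{1/(p-1)}$. This changes $v$ by $o(1)$, does not affect the kernel, and turns the equation into
\begin{equation}\label{zeq}
-\Delta_zv=r^2|z|^\alpha f(v)\quad\text{in }B_R,\qquad R=1/r.
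\end{equation}
Put $\V=\V_{\mu,b}(z)=V_\lambda(r(z-b))$ with $\lambda=e^\mu\e/r$, so that $r^2f'(\V_{0,0}(0))=1$. Then $v-\V_{0,0}(0)\to\log Z_*$, and $\V_{\mu,b}-\V_{0,0}(0)\to U_{\mu,b}$ smoothly in $(\mu,b,z)$. By \eqref{jet} there are bounded parameters $(\mu_j,b_j)$ for which $J\V=Jv$.

For these parameters, $h=v-\V$ solves an equation as in Lemma \ref{lin}, with $g=(|z|^\alpha-1)r^2f(v)$. We have $\|g\|_*\le C\alpha$ and $[h]=[\V]\le Cr$. So on $\partial B_R$ we get $|\V|=|h|\le C(\alpha r^{-3/2}+r)\to0$. By \eqref{mon}, $\lambda\to1$. Thus $r$ is comparable to $\e$, and we repeat the normalization with $r=\e$. Then
\[
\mu_j\to0,\qquad b_j\to b_*,\qquad\kappa:=\alpha/\e^2\to\kappa_*\in[0,\infty).
\]

\emph{Step 3: solutions with affine boundary values.} Let $|\mu|\le1$ and $|b|\le|b_*|+1$. We construct a solution $v_{\mu,b}=\V+\e^2H$ of \eqref{zeq} that is affine on $\partial B_R$ and satisfies $Jv_{\mu,b}=J\V$. It suffices to solve
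\begin{equation}\label{fix}
H=T\mathcal N-\e^{-2}P\V,\qquad\mathcal N=|z|^\alpha f(\V+\e^2H)-f(\V),
\end{equation}
in the space $X$ of continuous functions on $\overline B_R$ with norm $\sup|H|/(1+|z|)$.

We first collect some estimates. By the equation for $V$ and \eqref{decV}, $|\nabla_z^kV(\e z)|\le C_k(1+|z|)^{-k}$ for $k\ge1$. Hence the derivatives of $\V$ in $(\mu,b)$ of orders $1$ to $4$ are bounded in $B_R$. On $[1/4,4]$ the function $V$ is bounded, so $V(s)+q\log s$ and its derivatives of any fixed order decay there faster than any exponential in $p$. In particular they are $O(\e^2)$. Therefore, on $\partial B_R$ and with $x=\e z$,
\begin{equation}\label{bdry}
\V=-e^{a\mu}q\,(\mu-\e\,b\cdot x)+O(\e^2),
\end{equation}
where the error is estimated in $C^4$ with respect to $(\mu,b)$. By \eqref{TP}, $\e^{-2}P\V$ is $O(\e)$ in $X$, together with the same derivatives.

With $Z_0=\e^2f'(\V)$, Taylor's formula gives
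\begin{align*}
\mathcal N&=Z_0H+\kappa\,\e^2f(\V)\frac{|z|^\alpha-1}\alpha+\mathcal N_1,\\
\mathcal N_1&=(|z|^\alpha-1)Z_0H+\e^4|z|^\alpha H^2\int_0^1(1-t)f''(\V+t\e^2H)\,dt.
\end{align*}
In $B_R$ we have $||z|^\alpha-1|\le2\alpha|\log|z||$. For $H$ in a bounded subset of $X$ we have $\e^2|H|\le C\e$. So \eqref{decV} shows that, in the norm $\|\cdot\|_*$, the second term of $\mathcal N$ is $O(1)$ and $\mathcal N_1$ is $O(\e^2)$. The same holds for their derivatives in $(\mu,b,H)$ up to order four.

The operator $H\mapsto H-T(Z_0H)$ has a uniformly bounded inverse on $X$. Indeed, if $H-T(Z_0H)=k$, then $H'=H-k$ satisfies $-\Delta H'=Z_0H'+Z_0k$, $JH'=0$ and $[H']=0$. Lemma \ref{lin}, followed by \eqref{TP}, gives $|H'|\le C|z|\,\|k\|_X$. Surjectivity follows from the Fredholm alternative.

By the contraction principle, \eqref{fix} has a unique solution in a large fixed ball of $X$. By the implicit function theorem it is bounded in $C^4$ with respect to $(\mu,b)$, uniformly in $j$. By uniqueness, the family is equivariant under rotations and reflections.

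The difference $v-v_{\mu_j,b_j}$ is affine on the boundary, vanishes to first order at $0$, and solves a homogeneous equation with admissible potential. By Lemma \ref{lin}, $v=v_{\mu_j,b_j}$. As $v$ is not radial, $b_j\ne0$. After a rotation, $b_j=(s_j,0)$ with $s_j>0$.

\emph{Step 4: the reduced equations.} On $\partial B_R$ we have $v_{\mu,b}=JE\V-\e^2JG\mathcal N$. Write this affine function as $\sigma_0+\e\,\sigma\cdot x$. By \eqref{bdry} and \eqref{TP},
\[
\sigma_0=-e^{a\mu}q\mu+O(\e),\qquad\sigma=e^{a\mu}q\,b-\nabla G\mathcal N(0)+O(\e),
\]
and $\Sigma=(\sigma_0,\sigma)$ is bounded in $C^4$.

Fix $(\mu,b)$ and write $\Lambda=U_{\mu,b}$. Along a subsequence, $H\to H_*$ and $\nabla G\mathcal N(0)\to\zeta\in\R^2$, where
\[
-\Delta H_*=e^\Lambda(H_*+\kappa_*\log|z|),\qquad\nabla H_*\to-\zeta\ \text{ at infinity}.
\]
The last property follows by passing to the limit in $\nabla T\mathcal N=\nabla G\mathcal N-\nabla G\mathcal N(0)$. Multiply the equation by $\nabla\Lambda=-4z/|z|^2+O(|z|^{-2})$ and integrate over large discs. This gives
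\[
8\pi\zeta=-\kappa_*\int\nabla(e^\Lambda)\log|z|=\kappa_*\int\frac z{|z|^2}e^\Lambda=2\pi\kappa_*\nabla\Lambda(0).
\]
Since $\nabla\Lambda(0)=4e^{2\mu}b/(8+e^{2\mu}|b|^2)$, we have identified the pointwise limit of $\Sigma$. By the $C^4$ bound,
\begin{equation}\label{Sigma}
\Sigma(\mu,b)\to\Big(-4\mu,\ \Big(4-\frac{\kappa_*e^{2\mu}}{8+e^{2\mu}|b|^2}\Big)b\Big)\qquad\text{in }C^3.
\end{equation}

\emph{Step 5: conclusion.} For $b=(s,0)$, the equation $\sigma_0=0$ defines an even function $\mu(s)$, which tends to $0$ in $C^3$. The first component of $\sigma(\mu(s),(s,0))$ is odd in $s$, so it equals $s\,\Gamma(s)$ with $\Gamma$ even. By \eqref{Sigma},
\[
\Gamma(s)\to4-\frac{\kappa_*}{8+s^2}\qquad\text{in }C^2.
\]
Since $v=0$ on the boundary, $\Gamma(s_j)=0$. Hence
\begin{equation}\label{kappa}
\kappa_*=4(8+|b_*|^2)>0.
\end{equation}
It follows that $\Gamma'(s_j)>0$ for large $j$. This is clear if $b_*\ne0$. If $b_*=0$, it holds because $\Gamma'(0)=0$ and $\Gamma''>0$ in a fixed neighbourhood of $0$. So the differential of $\Sigma$ at $(\mu_j,b_j)$ has rank at least two.

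Now let $w\in\ker L_v$. By \eqref{jet}, there is a directional derivative $\dot v$ of the family $v_{\mu,b}$ at $(\mu_j,b_j)$ with $J\dot v=Jw$. The function $w-\dot v$ solves the linearized equation and is affine on the boundary, so it vanishes by Lemma \ref{lin}. Thus $\dot v=0$ on the boundary, which means that the corresponding direction lies in the kernel of the differential of $\Sigma$. Hence $\dim\ker L_v\le1$. This completes the proof of Theorem \ref{nondeg}. \qed

\section{Exact number of solutions and least energy solutions}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$ so large that Theorem \ref{nondeg} and \eqref{apriori} hold for $0\le\alpha\le A+1$. The set of pairs $(\beta,v)$ solving \eqref{P} in this range is then compact in $\R\times C^1(\overline B)$. Put $\beta_n=1+\alpha_n(p)/2=n\beta_1$, and recall that $\beta_1>1$.

\emph{Step 1: local structure.} By Theorem \ref{nondeg}, the rotations of a nonradial solution form a nondegenerate critical circle of the energy, which is invariant under rotations. The implicit function theorem, applied on a slice transversal to the circle, shows that for nearby $\beta$ there is exactly one circle of solutions close to it. So, up to rotations, the nonradial solutions form disjoint \emph{branches}, which are continuous graphs over intervals of $\beta$.

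Dihedral symmetry is preserved along a branch. It is a closed condition. It is also open, because $\partial_\theta v$ is odd under a reflection that fixes $v$, so that $L_v$ is invertible on the symmetric functions.

Consider now the radial solution. The bounded radial solutions of its linearized equation are the multiples of $sV'(s)+aV(s)$, $s=|x|^\beta$, and this function does not vanish at $s=1$. By separation of variables, the radial solution is therefore degenerate only for $\beta=\beta_n$. The kernel is then spanned by two functions $\phi(|x|)\cos n\theta$ and $\phi(|x|)\sin n\theta$. The crossing is transversal, since the first eigenvalue in the mode $n$,
\[
\min_\varphi\frac{\int_0^1\big(s(\varphi')^2+n^2\beta^{-2}s^{-1}\varphi^2\big)\,ds}{\int_0^1sf'(V)\varphi^2\,ds},
\]
has negative derivative in $\beta$.

Every element of this kernel is a rotation of a multiple of $\phi\cos n\theta$. By the equivariant Lyapunov--Schmidt reduction, every solution near the bifurcation point is thus, after a rotation, even in $\theta$ and $n$-invariant. In this class the Crandall--Rabinowitz theorem \cite{CR} gives a single bifurcating curve. Its two halves are exchanged by the rotation of angle $\pi/n$. So, up to rotations, the nonradial solutions near the bifurcation point form a single arc. By Theorem \ref{nondeg}, $\beta$ is strictly monotone along this arc. Hence only one branch issues from $\beta_n$. We call it the $n$-th branch; its elements have dihedral symmetry of order $2n$ at least.

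\emph{Step 2: upper bound.} Take a nonradial solution with parameter $\beta$, and follow its branch as the parameter decreases. There is no nonradial solution for the parameter $1$ \cite{GNN}. By compactness, the branch must therefore end at a radial solution. This one is degenerate, so its parameter is $\beta_n<\beta$ for some $n$, and the given solution lies on the $n$-th branch. Thus, up to rotations, there are at most $N$ nonradial solutions, where $N$ is the number of integers $n\ge1$ with $\beta_n<\beta$. Note that $m(u_p)=2N+1$.

\emph{Step 3: identification of the solutions.} Let $n\le N$. The least energy $n$-invariant solutions are the functions $\hat v(x^n)$, where $\hat v$ is a least energy solution with parameter $\beta/n>\beta_1$. Such a $\hat v$ has Morse index one, so it is not radial. By Step 2 it has an axis of symmetry. If it were also $l$-invariant for some $l\ge2$, then $\partial_\theta\hat v$ would have at least $2l$ nodal domains. This contradicts Courant's theorem, because $0$ is the second eigenvalue of $L_{\hat v}$.

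So the group of rotations fixing $u_{p,n}$ has order exactly $n$. In particular $u_{p,1},\dots,u_{p,N}$ are pairwise inequivalent. By Step 2 they are all the nonradial solutions, which proves (i). Also (iii) follows, since none of them is $n$-invariant for $n>N$.

The solution $u_{p,n}$ lies on a branch whose number divides $n$, and different values of $n$ give different branches. By induction, $u_{p,n}$ lies on the $n$-th branch. This gives its uniqueness and its symmetry group.

It remains to compute the Morse index, which is constant along the branch by Theorem \ref{nondeg}. On $n$-invariant functions the index is one, by minimality. On their orthogonal complement, the radial solution at $\beta_n$ is nondegenerate and has index $2(n-1)$. The same is then true of $u_{p,n}$ for $\beta$ close to $\beta_n$. So the index is $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
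Apply Theorem \ref{main} with $A=1$, taking $p$ so large that $\alpha_1(p)<1$. Then (c) implies (a), and (a) implies (b). If $\alpha>\alpha_1(p)$, then $m(u_p)\ge3$, so (b) fails.

For each large $p$, choose a solution on the first branch with $|\alpha-\alpha_1(p)|\le\e^3$ and with $v$ at distance at most $\e^2$ from the radial solution in $C^1$. Any such sequence is in case (III), with $b_*=0$ in the notation of Subsection \ref{s44}. By \eqref{kappa}, $\alpha_1(p)/\e^2\to32$. Finally, the expansion of the scaling parameter in \cite{GILY}, applied to the unit disc, reads $\e^2=(\frac18+o(1))e^{-(p+3)/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
Since $0<\alpha_1(p)\to0$, formula \eqref{alphan} shows that, for large $p$, $\alpha_n(p)<\alpha$ if and only if $n\le\lceil\alpha/2\rceil$. This gives the number of solutions, and $u_{p,n}=u_p$ for the remaining $n$.

For $n\le\lceil\alpha/2\rceil$, the solution $u_{p,n}$ corresponds to $\hat v(x^n)$, where $\hat v$ is a least energy solution with fixed parameter $\beta/n>1$. As $\hat v$ has no rotational symmetry, Lemma \ref{sym} excludes cases (II) and (III). In case (I) each peak supports a negative direction of $L_{\hat v}$, so there is only one peak. The limit of $p\,u_{p,n}$ now follows from Proposition \ref{profile}. Consequently $u_{p,n}$ is the only solution that concentrates at $n$ points away from the origin, and no nonradial solution concentrates at the origin.
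\end{proof}

\section{Appendix}

We treat here the limit problem of case (I), writing $\beta$ for $\beta_*$. Let $z_1,\dots,z_n$ be distinct points of $B\setminus\{0\}$ that satisfy \eqref{bal} with $m_0=0$, $\chi=1$ and $\gamma_l=1$. Set
\[
v_*=-4\sum_l\log\Big|\frac{z-z_l}{1-\bar z_lz}\Big|,\qquad F=g+i\tilde g=\sum_l\frac{1+\bar z_lz}{1-\bar z_lz}.
\]
Then $g>0$ in $\overline B$ and $F(0)=n$. On $\partial B$ we have $Dv_*=-2g$ and $D=-i\partial_\theta$ on holomorphic functions. A prime denotes $\partial_\theta$.

We use the following observation of Amick and Toland \cite{AT}. If two harmonic functions satisfy the same Robin condition on $\partial B$ and one of them is positive in $\overline B$, then they are proportional. Indeed their quotient solves a homogeneous Neumann problem in divergence form.

The first lemma is the classification in \cite[Theorem 1.1]{CLLW}.

\begin{lemma}\label{BO}
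We have $n<\beta$. After a rotation, the points $z_l$ are the roots of $z^n=t$, where $t=\sqrt{(\beta-n)/(\beta+n)}$.
\end{lemma}

\begin{proof}
Let $\mathcal A=-\frac12Dv_*$. Condition \eqref{bal} says that $\mathcal A=\frac z{z-z_i}+\frac{\beta-1}2+O(|z-z_i|)$ at each $z_i$. Hence $D\mathcal A+\mathcal A^2-\beta\mathcal A$ is holomorphic in $B$. It vanishes at $0$, and on $\partial B$ it equals $-ig'+g^2-\beta g$. The function $DF$ also vanishes at $0$ and has imaginary part $-g'$ on $\partial B$. So the two functions coincide, and their real parts give the stationary Benjamin--Ono equation
\begin{equation}\label{bo}
\partial_\nu g=(g-\beta)\,g\qquad\text{on }\partial B.
\end{equation}

Consider the harmonic function $k=\im(DF-\frac12F^2)=-g'-g\tilde g$. By \eqref{bo} and $\partial_\nu\tilde g=-g'$, it satisfies $\partial_\nu k=(g-\beta)k$. So $k$ is a multiple of $g$. Since $k(0)=0$, we get $k\equiv0$, that is,
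\begin{equation}\label{ric}
DF=\tfrac12(F^2-n^2).
\end{equation}
Then $\Psi=(F-n)/(F+n)$ solves $D\Psi=n\Psi$. After a rotation, $F=n\frac{1+tz^n}{1-tz^n}$ with $0<t<1$. The poles of $F$ are the points $1/\bar z_l$, so $z_l^n=t$. Integrating \eqref{bo} over $\partial B$ gives $n^2\frac{1+t^2}{1-t^2}=\beta n$.
\end{proof}

\begin{lemma}\label{BOlin}
Let $w_*$ be harmonic in $\overline B\setminus\{z_1,\dots,z_n\}$ and vanish on $\partial B$. Suppose that it satisfies \eqref{pole} at each $z_l$, so that $Q=D^2w_*-(Dv_*+\beta)Dw_*$ is holomorphic in $B$. Then $w_*$ is a multiple of $\partial_\theta v_*$.
\end{lemma}

\begin{proof}
By \eqref{pole}, $w_*$ has no logarithmic singularities, so $\partial_\nu w_*$ has zero mean on $\partial B$. Let $\Phi=\varphi+i\tilde\varphi$ be the holomorphic function with $\Phi(0)=0$ and $\varphi=-\frac14\partial_\nu w_*$ on $\partial B$. On the boundary, $Dw_*=-2\varphi$ and
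\[
Q=2i\varphi'-2(2g-\beta)\varphi.
\]
Since $Q(0)=0$, comparison of the imaginary parts gives $Q=-2D\Phi$. The real parts then give
\begin{equation}\label{bolin}
\partial_\nu\varphi=(2g-\beta)\varphi\qquad\text{on }\partial B.
\end{equation}

Let $\dot k=\im(D\Phi-F\Phi)=-\varphi'-g\tilde\varphi-\tilde g\varphi$. By \eqref{bo} and \eqref{bolin},
\[
\partial_\nu\dot k=(g-\beta)\dot k+\varphi k=(g-\beta)\dot k.
\]
As $\dot k(0)=0$, we get $\dot k\equiv0$, and so $D\Phi=F\Phi$. By \eqref{ric}, $DF$ solves the same first order equation. Hence $\Phi$ is a complex multiple of $DF$, and $\varphi=C_1\partial_\nu g+C_2g'$ on $\partial B$ with real $C_1,C_2$. Integrating \eqref{bolin}, we find
\[
0=\int_{\partial B}(2g-\beta)\varphi=2C_1\int_B|\nabla g|^2.
\]
So $C_1=0$. The functions $w_*$ and $C_2\partial_\theta v_*$ then have the same Cauchy data on $\partial B$, and they coincide.
\end{proof}

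\begin{thebibliography}{CLLW}

\bibitem[AdG]{AdG} {\sc Adimurthi, M. Grossi}, Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity, {\em Proc. Amer. Math. Soc.} {\bf 132} (2004), 1013--1019.

\bibitem[AG1]{AG1} {\sc A.L. Amadori, F. Gladiali}, Bifurcation and symmetry breaking for the H\'enon equation, {\em Adv. Differential Equations} {\bf 19} (2014), 755--782.

\bibitem[AG]{AG} {\sc A.L. Amadori, F. Gladiali}, The H\'enon problem with large exponent in the disc, {\em J. Differential Equations} {\bf 268} (2020); arXiv:1904.05907.

\bibitem[AT]{AT} {\sc C.J. Amick, J.F. Toland}, Uniqueness and related analytic properties for the Benjamin--Ono equation -- a nonlinear Neumann problem in the plane, {\em Acta Math.} {\bf 167} (1991), 107--126.

\bibitem[BCDT]{BCDT} {\sc D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy}, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

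\bibitem[CL]{CL} {\sc W. Chen, C. Li}, Classification of solutions of some nonlinear elliptic equations, {\em Duke Math. J.} {\bf 63} (1991), 615--622.

\bibitem[ChL]{ChL} {\sc Z. Chen, H. Li}, Energy quantization of the two dimensional Lane--Emden equation with vanishing potentials, arXiv:2310.05162.

\bibitem[CLLW]{CLLW} {\sc Z. Chen, H. Li, T. Li, J. Wei}, On the classification of blow-up solutions of a singular Liouville equation on the disk, arXiv:2603.28302.

\bibitem[CR]{CR} {\sc M.G. Crandall, P.H. Rabinowitz}, Bifurcation from simple eigenvalues, {\em J. Funct. Anal.} {\bf 8} (1971), 321--340.

\bibitem[DWZ]{DWZ} {\sc T. D'Aprile, J. Wei, L. Zhang}, On non-simple blowup solutions of Liouville equation, arXiv:2209.05271.

\bibitem[DIP]{DIP} {\sc F. De Marchis, I. Ianni, F. Pacella}, Asymptotic profile of positive solutions of Lane--Emden problems in dimension two, {\em J. Fixed Point Theory Appl.} {\bf 19} (2017), 889--916.

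\bibitem[DEM]{DEM} {\sc M. del Pino, P. Esposito, M. Musso}, Nondegeneracy of entire solutions of a singular Liouville equation, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 581--588.

\bibitem[DEL]{DEL} {\sc J. Dolbeault, M.J. Esteban, M. Loss}, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, {\em Invent. Math.} {\bf 206} (2016), 397--440.

\bibitem[D]{Du} {\sc G. Du}, Sufficient conditions for multiplicity and uniqueness of positive solutions of the H\'enon equation, arXiv:2609.18039.

\bibitem[EPW]{EPW} {\sc P. Esposito, A. Pistoia, J. Wei}, Concentrating solutions for the H\'enon equation in $\R^2$, {\em J. Anal. Math.} {\bf 100} (2006), 249--280.

\bibitem[GM]{GM} {\sc J.A. G\'alvez, P. Mira}, Uniqueness of immersed spheres in three-manifolds, {\em J. Differential Geom.} {\bf 116} (2020), 459--480.

\bibitem[GNN]{GNN} {\sc B. Gidas, W.-M. Ni, L. Nirenberg}, Symmetry and related properties via the maximum principle, {\em Comm. Math. Phys.} {\bf 68} (1979), 209--243.

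\bibitem[GILY]{GILY} {\sc M. Grossi, I. Ianni, P. Luo, S. Yan}, Non-degeneracy and local uniqueness of positive solutions to the Lane--Emden problem in dimension two, {\em J. Math. Pures Appl.} {\bf 157} (2022); arXiv:2102.09523.

\bibitem[H]{H} {\sc M. H\'enon}, Numerical experiments on the stability of spherical stellar systems, {\em Astronom. Astrophys.} {\bf 24} (1973), 229--238.

\bibitem[ILY]{ILY} {\sc I. Ianni, P. Luo, S. Yan}, Morse index, topological degree and local uniqueness of multi-spikes solutions to the Lane--Emden problem in dimension two, arXiv:2506.12905.

\bibitem[KS]{KS} {\sc N. Kamburov, B. Sirakov}, Uniform a priori estimates for positive solutions of the Lane--Emden equation in the plane, {\em Calc. Var. Partial Differential Equations} {\bf 57} (2018), art.~164.

\bibitem[KL]{KL} {\sc T.-J. Kuo, C.-S. Lin}, Estimates of the mean field equations with integer singular sources: non-simple blowup, {\em J. Differential Geom.} {\bf 103} (2016), 377--424.

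\bibitem[L]{L} {\sc C.-S. Lin}, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, {\em Manuscripta Math.} {\bf 84} (1994), 13--19.

\bibitem[PT]{PT} {\sc J. Prajapat, G. Tarantello}, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 131} (2001), 967--985.

\bibitem[SSW]{SSW} {\sc D. Smets, J. Su, M. Willem}, Non-radial ground states for the H\'enon equation, {\em Commun. Contemp. Math.} {\bf 4} (2002), 467--480.

\end{thebibliography}
\end{document}
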